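\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry,hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator*{\esup}{esup}
\DeclareMathOperator*{\einf}{einf}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title{Instability of the weak Harnack inequality for non-local Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the weak parabolic and elliptic Harnack inequalities for symmetric non-local Dirichlet forms are not stable under bounded perturbations. Let $\E^0$ be a reference form with time scale $r^\beta$ on an $\alpha$-regular space, for instance the Dirichlet integral on $\mathbb{R}^d$. If $\alpha\ge\beta$, we construct a jump form $\E^H$ such that $\E^0+\lambda\E^H$ satisfies these inequalities exactly when $\lambda\le 1$. The kernel $H$ is supported in an arbitrarily small ball, and it violates the usual tail estimate only by an arbitrarily slowly growing factor. If $\alpha>\beta$, a second construction loses even the Liouville property and the on-diagonal lower bound of the heat kernel as soon as $\lambda>1$. If $\alpha<\beta$, we show that the weak parabolic Harnack inequality is stable, so the range of dimensions is sharp.
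\end{abstract}

\section{Introduction}

Harnack inequalities owe much of their usefulness to their \emph{stability}: once known for one operator, they hold for every operator with comparable coefficients. For the Laplacian on $\mathbb{R}^d$ this is the theorem of Moser \cite{mos}. On manifolds, Grigor'yan \cite{gri} and Saloff-Coste \cite{sc} characterized the parabolic Harnack inequality by volume doubling and the Poincar\'e inequality, both of which are visibly stable. Stability was then established for local Dirichlet spaces with anomalous scaling in \cite{bbk}, for jump processes by Chen, Kumagai and Wang \cite{ckw-p}, and for the elliptic Harnack inequality on manifolds and graphs by Barlow and Murugan \cite{bm}. Recently the cutoff Sobolev inequality in such characterizations was replaced by a capacity bound, by Eriksson-Bique \cite{eb} for diffusions and by Murugan \cite{mur} for stable-like processes.

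For non-local operators, the Harnack inequality fails already for very simple singular kernels \cite{bc}. Its place in regularity theory is taken by the weak parabolic and elliptic Harnack inequalities (wPH and wEH), which bound an average of a non-negative supersolution by its infimum; see \cite{ckw-e,dk,fk}. Liu \cite{liu} proved, for general jump measures, that wPH with exponent $1$ is equivalent to a near-diagonal lower bound of Dirichlet heat kernels. Under a pointwise estimate (TJ) on the tail of the jump measure, he and Grigor'yan, Hu and Hu \cite{ghh} showed that it is also equivalent to the Poincar\'e and cutoff Sobolev inequalities. Hence wPH is stable among forms satisfying (TJ).

Condition (TJ), however, is an extra hypothesis, and it fails for natural processes such as those of \cite{cksv}. Kassmann and Weidner \cite{kw} record as open the problem of finding conditions on the jump kernel that are equivalent to the (weak) elliptic Harnack inequality. The functional inequalities in all the characterizations above are insensitive to bounded factors in the coefficients. So one first has to decide whether the weak Harnack inequality is stable at all.

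We show that it is not. For example, on $\mathbb{R}^d$ with $d\ge 2$ there is a symmetric kernel $H\ge 0$ such that
$$\Delta f(x)+\lambda\int_{\mathbb{R}^d}\big(f(y)-f(x)\big)H(x,y)\,dy$$
satisfies wPH and wEH for $0<\lambda\le 1$, and satisfies neither for any $\lambda>1$ (Theorem \ref{M2}). For $d\ge 3$ one can choose $H$ so that non-constant bounded harmonic functions appear for every $\lambda>1$ (Theorem \ref{M3}). Therefore no collection of stable conditions, such as Poincar\'e, Sobolev or capacity inequalities or bounds on the kernel up to constants, characterizes wPH or wEH. On an $\alpha$-regular space with time scale $r^\beta$ we obtain a complete answer for wPH: it is stable if and only if $\alpha<\beta$ (Corollary \ref{M4}).

The mechanism is as follows. A particle that wanders away from a point passes through $K$ widely separated scales. At each scale it meets a row of $n$ weak links, followed by an outlet to a distant region. It runs through the whole row and the outlet with probability of order $(\lambda\varepsilon)^{n+1}$. If it drops out on the way, its displacement is negligible at the next scale. With $K=n^{-2}\varepsilon^{-n-1}$, the escape probabilities add up to about $n^{-2}\lambda^{n+1}$. This is summable in $n$ for $\lambda\le 1$ and tends to infinity for $\lambda>1$.

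The closest earlier results are the instability of the Liouville property, due to Lyons \cite{ly}, and the example of Barlow, Bass, Chen and Kassmann \cite{bbck}, where successive jumps of a symmetric process produce a discontinuous harmonic function. In contrast with \cite{ly}, our unperturbed operator satisfies a scale-invariant weak Harnack inequality on every ball.

In Section \ref{PM1} we prove equivalent conditions for wPH that need no tail estimate (Theorem \ref{M1}). Section \ref{Rel} contains the basic construction, and Theorems \ref{M2} and \ref{M3} are proved in Sections \ref{PM2} and \ref{PM3}.

\section{Notions and main results}

Let $(M,d)$ be a complete separable metric space with precompact balls, and let $\mu$ be a Radon measure such that, for some $\alpha>0$,
\begin{equation}\label{V}
C^{-1}r^\alpha\le\mu(B(x,r))\le Cr^\alpha\quad\mbox{for all}\quad x\in M,\ r>0.
\end{equation}
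We fix $\beta>0$ and use the time scale $r^\beta$. For $B=B(x,r)$ put $aB=B(x,ar)$. The average of $f$ over a set $U$ is denoted by $\av{f}{U}$, and $\nu_U:=1_U/\mu(U)$.

By a \emph{form} we mean a regular Dirichlet form $(\E,\F)$ on $L^2(M,\mu)$ whose Beurling--Deny decomposition \cite{fot} reads
$$\E(f,g)=\E^{(L)}(f,g)+\int_M\int_M(f(x)-f(y))(g(x)-g(y))J(x,dy)d\mu(x),$$
with $\E^{(L)}$ strongly local. We write $\E(f)=\E(f,f)$. Let $\Gamma^{(L)}$ be the energy measure of $\E^{(L)}$, and for an open set $\Omega$ let
$$\E_\Omega(f)=\Gamma^{(L)}(f)(\Omega)+\int_\Omega\int_\Omega(f(x)-f(y))^2J(x,dy)d\mu(x).$$
These quantities extend to $\F'=\F+\mathbb{R}$. The closure of $\F\cap C_0(\Omega)$ in $\F$ is $\F(\Omega)$, where $C_0$ means continuous with compact support. Its semigroup, heat kernel and resolvent are $P_t^\Omega$, $p_t^\Omega$ and $G_\tau^\Omega=\int_0^\infty e^{-\tau t}P_t^\Omega dt$. The superscript is dropped when $\Omega=M$. The set $\mathrm{cutoff}(U,\Omega)$ consists of all $\phi\in\F\cap C_0(\Omega)$ with $1_U\le\phi\le 1$. Supercaloric and superharmonic functions are understood in the weak sense of \cite[Section 2]{liu}.

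A form $\tilde\E$ is a \emph{bounded perturbation} of $\E$ if it has the same domain, and its jump measure and local energy measures lie between $C^{-1}$ and $C$ times those of $\E$. A property is \emph{stable} if it is preserved by all bounded perturbations.

We use the following conditions. In each of them the constants are independent of the ball $B=B(x_0,R)$.

\begin{itemize}
\item $(\mathrm{TJ})$, the tail estimate: $J(x_0,B^c)\le CR^{-\beta}$.

\item $(\mathrm{cap}_\le)$, the capacity bound: for each $a\in(0,1)$ there is $\phi\in\mathrm{cutoff}(aB,B)$ with $\E(\phi)\le C_aR^{\alpha-\beta}$.

\item $(\mathrm{PI})$, the Poincar\'e inequality: for some $L\ge 1$ and all $f\in\F'\cap L^\infty$,
$$\int_B(f-\av{f}{B})^2d\mu\le CR^\beta\E_{LB}(f).$$

\item $(\mathrm{S})$, the survival estimate ($(\mathrm{S}^-)$ in \cite{liu}): $P_t^B1_B\ge c$ a.e.\ on $\frac14B$ for $0<t\le cR^\beta$.

\item $(\mathrm{LLE})$, the local lower estimate: $p_t^B$ exists and, for $0<t\le cR^\beta$,
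$$p_t^B(x,y)\ge ct^{-\alpha/\beta}\quad\mbox{for a.e.}\quad x,y\in B(x_0,ct^{1/\beta}).$$

\item $(\mathrm{DE})$, the on-diagonal estimate: $p_{2t}(x,x):=\int p_t(x,y)^2d\mu(y)\asymp t^{-\alpha/\beta}$ for all $t>0$ and a.e.\ $x$.

\item $(\mathrm{L})$, the Liouville property: every bounded $h$ with $P_th=h$ for all $t>0$ is constant.

\item $(\mathrm{wPH}_q)$, the weak parabolic Harnack inequality: there are $\delta>0$ and $\theta\in(0,1)$ such that, for $0<r\le\theta R$ and every $u$ that is bounded, non-negative and supercaloric on $(0,4\delta r^\beta]\times B$,
$$\av{u^q}{Q_-}^{1/q}\le C\left(\einf_{Q_+}u+\int_0^{4\delta r^\beta}\mathrm{Tail}(u_-(s,\cdot))ds\right).$$
Here $Q_-=(\delta r^\beta,2\delta r^\beta]\times B(x_0,r)$, $Q_+=(3\delta r^\beta,4\delta r^\beta]\times B(x_0,r)$, the infimum is taken over all times, and $\mathrm{Tail}(f)=\esup_{z\in\frac23B}\int_{B^c}f(y)J(z,dy)$.

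\item $(\mathrm{wEH}_q)$, the weak elliptic Harnack inequality: there is $\theta\in(0,1)$ such that, for $0<r\le\theta R$ and every $f$ that is bounded, non-negative and superharmonic on $B$,
$$\av{f^q}{B(x_0,r)}^{1/q}\le C\left(\einf_{B(x_0,r)}f+r^\beta\,\mathrm{Tail}(f_-)\right).$$
\end{itemize}

We write $(\mathrm{wPH})$ or $(\mathrm{wEH})$ if the inequality holds for some $q\in(0,1]$. The first implies the second. The following implications hold for every form; see \cite[Section 2 and Proposition 3.5]{liu} and \cite{ghh}:
\begin{equation}\label{known}
(\mathrm{LLE})\Rightarrow(\mathrm{wPH}_1)+(\mathrm{PI})+(\mathrm{S}),\qquad(\mathrm{S})\Rightarrow(\mathrm{cap}_\le).
\end{equation}
Moreover, summing $(\mathrm{PI})$ over a covering by balls of radius $r$ gives $\|f\|_2^2\le Cr^\beta\E(f)+Cr^{-\alpha}\|f\|_1^2$ for all $r>0$. This is the Nash inequality, so by \cite{cks}
\begin{equation}\label{nash}
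(\mathrm{PI})\Rightarrow p_t(x,y)\le Ct^{-\alpha/\beta},
\end{equation}
where $C$ depends only on the constants in (\ref{V}) and $(\mathrm{PI})$.

Our first theorem provides the criteria used later.

\begin{theorem}\label{M1}
For every form, the following are equivalent:
$$\mathrm{(i)}\ (\mathrm{wPH})\qquad\mathrm{(ii)}\ (\mathrm{wPH}_1)\qquad\mathrm{(iii)}\ (\mathrm{LLE})\qquad\mathrm{(iv)}\ (\mathrm{PI})+(\mathrm{S})\qquad\mathrm{(v)}\ (\mathrm{PI})+(\mathrm{cap}_\le)+(\mathrm{wEH}).$$
They imply $(\mathrm{DE})$ and $(\mathrm{L})$. If $\alpha<\beta$, they are also equivalent to $(\mathrm{PI})+(\mathrm{cap}_\le)$.
\end{theorem}

\begin{proof}
By (\ref{known}), (iii) implies all the other conditions, and $\mathrm{(ii)}\Rightarrow\mathrm{(i)}$ is trivial. We have $\mathrm{(i)}\Rightarrow\mathrm{(iii)}$ by Proposition \ref{wl} and $\mathrm{(iv)}\Rightarrow\mathrm{(iii)}$ by Proposition \ref{sl}. Lemma \ref{cs} gives $\mathrm{(v)}\Rightarrow\mathrm{(iv)}$ and the last assertion.

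$(\mathrm{DE})$ follows from $(\mathrm{LLE})$ and (\ref{nash}). If $h\ge 0$ is bounded and invariant, then $(\mathrm{LLE})$ gives $\limsup_{r\to\infty}\av{h}{B(x_0,r)}\le C\einf_Mh$. Applying this to $h-\einf h$ and $\esup h-h$ yields $(\mathrm{L})$.
\end{proof}

We call $(\E^0,\F)$ a \emph{reference form} if it satisfies $(\mathrm{wPH})$ and $(\mathrm{TJ})$. Given a symmetric measurable $H:M\times M\to[0,\infty)$ and $\lambda>0$, set
$$\E^H(f)=\frac12\int_M\int_M(f(x)-f(y))^2H(x,y)d\mu(x)d\mu(y),\qquad\E_\lambda=\E^0+\lambda\E^H,$$
with domain $\F_H=\{f\in\F:\E^H(f)<\infty\}$. Each $\E_\lambda$ is a bounded perturbation of $\E_1$, with constant $\lambda\vee\lambda^{-1}$. The next two theorems are the main results of the paper.

\begin{theorem}\label{M2}
Let $\alpha\ge\beta$ and let $\E^0$ be a reference form. Let $B_\ast$ be any ball, and $\ell:(0,\infty)\to[1,\infty)$ any function with $\ell(r)\to\infty$ as $r\downarrow 0$. Then there is a kernel $H$, vanishing outside $B_\ast\times B_\ast$ and satisfying
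\begin{equation}\label{ell}
\int_{B(x,r)^c}H(x,y)d\mu(y)\le\ell(r)r^{-\beta}\quad\mbox{for all}\quad x\in M,\ r>0,
\end{equation}
such that every $(\E_\lambda,\F_H)$ is a form satisfying $(\mathrm{PI})$ and $(\mathrm{cap}_\le)$, and:
\begin{itemize}
\item[$(\mathrm{a})$] if $0<\lambda\le 1$, then $\E_\lambda$ satisfies $(\mathrm{wPH}_1)$, $(\mathrm{wEH}_1)$, $(\mathrm{LLE})$ and $(\mathrm{S})$;
\item[$(\mathrm{b})$] if $\lambda>1$, then $\E_\lambda$ satisfies none of $(\mathrm{wPH})$, $(\mathrm{wEH})$, $(\mathrm{LLE})$ and $(\mathrm{S})$.
\end{itemize}
\end{theorem}

\begin{proof}
The kernel is constructed in Section \ref{PM2}, and $\E_\lambda$ is regular by Lemma \ref{reg}. It inherits $(\mathrm{PI})$ from $\E^0$. For $\lambda\le 1$ it satisfies $(\mathrm{S})$ by Proposition \ref{loc-S}, so (a) follows from Theorem \ref{M1}. In particular $(\mathrm{cap}_\le)$ holds for $\E_1$, and hence for all $\E_\lambda$. For $\lambda>1$, $(\mathrm{LLE})$ fails by Proposition \ref{loc-F}, and Theorem \ref{M1} gives (b).
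\end{proof}

\begin{theorem}\label{M3}
Let $\alpha>\beta$ and let $\E^0$ be a reference form. Then there is a bounded kernel $H$ with $\sup_x\int H(x,y)d\mu(y)<\infty$, so that $\F_H=\F$, such that:
\begin{itemize}
\item[$(\mathrm{a})$] if $0<\lambda\le 1$, then $\E_\lambda$ satisfies $(\mathrm{wPH}_1)$, and hence $(\mathrm{DE})$ and $(\mathrm{L})$;
\item[$(\mathrm{b})$] if $\lambda>1$, then $\E_\lambda$ satisfies neither $(\mathrm{DE})$ nor $(\mathrm{L})$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (a) follows from Proposition \ref{glob-S} and Theorem \ref{M1}. Part (b) is Proposition \ref{glob-F}.
\end{proof}

Since $(\mathrm{PI})$ and $(\mathrm{cap}_\le)$ are stable, the three theorems give the following dichotomy.

\begin{corollary}\label{M4}
Suppose that $M$ carries a reference form. Then $(\mathrm{wPH})$ is stable if and only if $\alpha<\beta$. If $\alpha>\beta$, no property that follows from $(\mathrm{wPH})$ and implies $(\mathrm{L})$ or $(\mathrm{DE})$ is stable.
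\end{corollary}

\begin{example}
On $\mathbb{R}^d$, the Dirichlet form of $(-\Delta)^{\beta/2}$ is a reference form for every $0<\beta\le 2$. Thus $(\mathrm{wPH})$ of order $\beta$ is stable on $\mathbb{R}^d$ exactly when $d=1$ and $\beta>1$. For $\beta<2$, the counterexamples are pure jump forms with kernels $c|x-y|^{-d-\beta}+\frac{\lambda}{2}H(x,y)$.
\end{example}

Compared with \cite[Theorem 2.1]{liu}, Theorem \ref{M1} shows that under (\ref{V}) the Nash and Faber--Krahn inequalities assumed there for $q<1$ are redundant. By \cite[Theorem 2.2]{liu}, $(\mathrm{wPH})$ is stable when $(\mathrm{TJ})$ holds. By (\ref{ell}), that hypothesis cannot be relaxed by any factor that tends to infinity at small scales. Our results make no claim about the strong elliptic Harnack inequality.

Below, $C$ and $c$ are positive constants that may vary between occurrences. From Section \ref{Rel} on, they depend only on the space and the reference form.

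\section{Proof of Theorem \ref{M1}}\label{PM1}

By \cite[Lemma 3.1]{liu}, the existence of $p_t^B$ in $(\mathrm{LLE})$ follows once the lower bound holds in the sense of measures. By domain monotonicity, $(\mathrm{LLE})$ therefore follows if for all $x_0$ and $t>0$ there is a ball $B=B(x_0,r)$ with $r\asymp t^{1/\beta}$ such that
\begin{equation}\label{fg}
(P_t^{CB}f,g)\ge cr^{-\alpha}\|f\|_1\|g\|_1
\end{equation}
for all bounded $f,g\ge 0$ vanishing outside $\frac14B$.

\begin{proposition}\label{wl}
$(\mathrm{wPH})\Rightarrow(\mathrm{LLE})$.
\end{proposition}

\begin{proof}
Let $B=B(x_0,r)$, $\Omega=\theta^{-1}B$ and $t=4\delta r^\beta$. By \cite[Lemma 3.8]{liu}, $(\mathrm{wPH})$ implies the survival estimate up to any fixed multiple of $r^\beta$. Thus $P_s^B1_B\ge c$ on $\frac14B$ for $s\le t$.

Take $D\subset\frac14B$ with $\mu(D)\ge\frac14\mu(\frac14B)$. The function $u(s,\cdot)=P_s^\Omega1_D$ is caloric in $\Omega$, takes values in $[0,1]$, and for $s\le t$ satisfies
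$$\int_Bu(s,\cdot)^qd\mu\ge\int_Bu(s,\cdot)d\mu\ge(1_D,P_s^B1_B)\ge c\mu(B).$$
Hence $P_t^\Omega1_D\ge c_1$ on $B$ by $(\mathrm{wPH}_q)$. By symmetry, $\int_DP_t^\Omega fd\mu\ge c_1\|f\|_1$ for every $f$ as in (\ref{fg}). Since $D$ is arbitrary, $P_t^\Omega f\ge c_1\|f\|_1/\mu(B)$ on at least three quarters of $\frac14B$. The same is true for $g$, so both bounds hold on half of $\frac14B$. Therefore $(P_{2t}^\Omega f,g)=(P_t^\Omega f,P_t^\Omega g)\ge cr^{-\alpha}\|f\|_1\|g\|_1$.
\end{proof}

The next proof uses the logarithmic estimate of Nash \cite{nas} and Moser \cite{mos}, integrated in time.

\begin{proposition}\label{sl}
$(\mathrm{PI})+(\mathrm{S})\Rightarrow(\mathrm{LLE})$.
\end{proposition}

\begin{proof}
Let $B=B(x_0,r)$, $\Omega=2LB$ and $t=cr^\beta$, with $c$ from $(\mathrm{S})$. Take $f$ as in (\ref{fg}), normalized by $\|f\|_1=r^\alpha$, and let $u_s=P_s^\Omega f$ for $s\in[t/4,3t/4]$. Then $u_s\le C$ by (\ref{nash}) and $\int_Bu_sd\mu\ge cr^\alpha$ by $(\mathrm{S})$. So there is a constant $a\in(0,1)$ with
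\begin{equation}\label{big}
\mu(B\cap\{u_s\ge a\})\ge a\mu(B).
\end{equation}

Let $0<b<a/4$, $v=u_s+b$ and $w_s=\log v$. By (\ref{known}) there is $\phi\in\mathrm{cutoff}(LB,\Omega)$ with $\E(\phi)\le Cr^{\alpha-\beta}$. The expression
$$(v(x)-v(y))\left(\frac{\phi(x)^2}{v(x)}-\frac{\phi(y)^2}{v(y)}\right)$$
is always at most $(\phi(x)-\phi(y))^2$. For $x,y\in LB$ it is at most $-(w_s(x)-w_s(y))^2$. By the chain rule, $d\Gamma^{(L)}(v,\phi^2/v)\le-\frac12\phi^2d\Gamma^{(L)}(w_s)+2d\Gamma^{(L)}(\phi)$. Consequently
$$\frac{\mathrm{d}}{\mathrm{d}s}\int\phi^2w_sd\mu=-\E(u_s,\phi^2/v)\ge\frac12\E_{LB}(w_s)-2\E(\phi).$$
Since $\log b\le w_s\le C$, integration gives
\begin{equation}\label{logE}
\int_{t/4}^{3t/4}\E_{LB}(w_s)ds\le Cr^\alpha\log\frac1b.
\end{equation}

Call $s$ \emph{bad} for $f$ if $\mu(B\cap\{u_s<b\})\ge\frac14\mu(B)$. For such $s$, (\ref{big}) and $(\mathrm{PI})$ give $\E_{LB}(w_s)\ge cr^{\alpha-\beta}\log^2\frac{a}{2b}$. By (\ref{logE}), we can fix a constant $b$ so small that the bad times have measure less than $t/4$. Given also $g$ with $\|g\|_1=r^\alpha$, there is then $s\in[t/4,3t/4]$ such that $s$ is not bad for $f$ and $t-s$ is not bad for $g$. Thus
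$$(P_t^\Omega f,g)=(P_s^\Omega f,P_{t-s}^\Omega g)\ge\tfrac12b^2\mu(B),$$
which is (\ref{fg}).
\end{proof}

Since $s\mapsto P_s^B1_B$ is non-increasing and at most $1$, we have
\begin{equation}\label{res-S}
P_t^B1_B\ge\tau G_\tau^B1_B-\tau t\quad\mbox{for all}\quad t,\tau>0.
\end{equation}
The second case of the next lemma is the usual effective resistance argument; compare \cite{bck,ghl}.

\begin{lemma}\label{cs}
Assume $(\mathrm{PI})$ and $(\mathrm{cap}_\le)$. If $(\mathrm{wEH})$ holds, or if $\alpha<\beta$, then $(\mathrm{S})$ holds.
\end{lemma}

\begin{proof}
Let $B$ have radius $r$, let $\tau=r^{-\beta}$, and put $v=\tau G_\tau^B1_B$. Then $0\le v\le 1$.

(1) Assume $(\mathrm{wEH})$. Since $\E(v,\varphi)=\tau(1-v,\varphi)$ for $\varphi\in\F(B)$, the function $v$ is superharmonic on $B$. With $\phi\in\mathrm{cutoff}(\theta B,B)$ from $(\mathrm{cap}_\le)$, the Cauchy--Schwarz inequality gives
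$$\int_{\theta B}v^qd\mu\ge\tau(G_\tau^B1_{\theta B},1_{\theta B})\ge\frac{\tau\mu(\theta B)^2}{\E(\phi)+\tau\|\phi\|_2^2}\ge c\mu(\theta B).$$
Hence $v\ge c$ on $\theta B$, and (\ref{res-S}) gives the survival estimate on $\theta B$. Applying it to the balls $B(x,r/2)$ with $x\in\frac14B$ yields $(\mathrm{S})$.

(2) Assume $\alpha<\beta$. Summing $(\mathrm{PI})$ over dyadic balls shows that every $f\in\F$ has a version with
\begin{equation}\label{mor}
|f(x)-f(y)|^2\le Cd(x,y)^{\beta-\alpha}\E(f).
\end{equation}
So $\F(B)$, with the inner product $\E+\tau(\cdot,\cdot)$, has a reproducing kernel $g_x$. It satisfies $G_\tau^Bf(x)=(g_x,f)$, whence $g_x\ge 0$, and $\E(g_x)\le g_x(x)$. For $x\in\frac14B$, testing with $\phi\in\mathrm{cutoff}(\frac12B,B)$ gives $g_x(x)\ge cr^{\beta-\alpha}$. By (\ref{mor}), $g_x\ge\frac12g_x(x)$ on $B(x,cr)$. Hence $v(x)\ge c$, and (\ref{res-S}) gives $(\mathrm{S})$.
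\end{proof}

\section{Relays}\label{Rel}

From now on $\alpha\ge\beta$, and $P_t$, $G_\sigma$ refer to the reference form $\E^0$. By \cite[Theorem 2.2 and Lemma 6.1]{liu}, $(\mathrm{LLE})$ and $(\mathrm{TJ})$ imply H\"older regularity and the strong survival estimate. That is, for some $\gamma\in(0,\beta)$, all bounded $f$ and all $x,y,t,r$,
\begin{align}
|P_tf(x)-P_tf(y)|&\le C\big(d(x,y)t^{-1/\beta}\big)^\gamma\|f\|_\infty,\label{hol}\\
P_t1_{B(x,r)^c}(x)\le 1-P_t1_{B(x,r)}(x)&\le Ctr^{-\beta}.\label{tail}
\end{align}

A symmetric kernel $H\ge 0$ is \emph{admissible} if both $H$ and its rate $q_H(x)=\int H(x,y)d\mu(y)$ are bounded. The operator
$$L_Hf(x)=\int_M(f(y)-f(x))H(x,y)d\mu(y)$$
is then bounded on every $L^p$. We denote the semigroup, heat kernel and resolvent of $\E^0+\lambda\E^H$ by $P_t[H]$, $p_t[H]$ and $G_\sigma[H]$, suppressing $\lambda$. By (\ref{nash}), uniformly in $H$ and $\lambda$,
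\begin{equation}\label{ultra}
\|P_t[H]f\|_\infty\le\|f\|_\infty\wedge Ct^{-\alpha/\beta}\|f\|_1.
\end{equation}
For admissible $H,H'$, the resolvent identity on $L^\infty$ reads
\begin{equation}\label{rid}
G_\sigma[H+H']-G_\sigma[H]=\lambda G_\sigma[H+H']L_{H'}G_\sigma[H]=\lambda G_\sigma[H]L_{H'}G_\sigma[H+H'].
\end{equation}
With (\ref{hol}), it shows that resolvents of bounded functions have continuous versions, which we always use. If $\alpha>\beta$ we also allow $\sigma=0$. Then (\ref{rid}) remains true for kernels and functions of bounded support, by (\ref{ultra}) and dominated convergence.

The process of $\E^0+\lambda\E^H$ is obtained from that of $\E^0$ by Meyer's construction \cite{mey} (see also \cite{bbck}): one inserts \emph{added jumps} from $x$ to $dy$ with intensity $\lambda H(x,y)d\mu(y)$.

Define
$$\rho_\sigma(r)=\int_0^\infty e^{-\sigma t}(t\vee r^\beta)^{-\alpha/\beta}dt.$$
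This function decreases in $r$ and in $\sigma$, and tends to $0$ as $r\to\infty$. Because $\alpha\ge\beta$, it tends to $\infty$ as $r\downarrow 0$. If $\sigma r^\beta\le 1$, then
\begin{equation}\label{rho}
\rho_\sigma(r)\ge e^{-1}r^{\beta-\alpha},\qquad
\frac{\rho_\tau(r)}{\rho_\sigma(r)}\le\begin{cases}1\wedge e(\tau r^\beta)^{-1},&\tau\ge\sigma,\\ C(1+\log(\sigma/\tau)),&0<\tau<\sigma.\end{cases}
\end{equation}
The first case uses $\rho_\tau(r)\le\tau^{-1}r^{-\alpha}$. For the second, split the integral at $t=1/\sigma$ and use $t^{-\alpha/\beta}\le r^{\beta-\alpha}t^{-1}$ for $t\ge 1/\sigma$.

\begin{lemma}\label{green}
Let $U$ be a ball of radius $r$, and let $H$ be admissible.
\begin{itemize}
\item[$(\mathrm{a})$] $G_\sigma[H]\nu_U\le C\rho_\sigma(r)$ on $M$.
\item[$(\mathrm{b})$] If $d(x,U)\ge D>0$ and $s\ge r$, then $G_\sigma\nu_U(x)\le C\rho_\sigma(s)+C(s/D)^\beta\rho_\sigma(r)$.
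\end{itemize}
If moreover $\sigma r^\beta\le 1$, then:
\begin{itemize}
\item[$(\mathrm{c})$] $G_\sigma\nu_U\ge c\rho_\sigma(r)$ on $U$.
\item[$(\mathrm{d})$] If $0\le b\le 1$ is measurable, then $G_\sigma[H](b\nu_U)\le C\rho_\sigma(r)\av{b}{U}^{\beta/(2\alpha)}$.
\item[$(\mathrm{e})$] If $|f|\le\nu_U$, then $|G_\sigma f(x)-G_\sigma f(y)|\le C\rho_\sigma(r)(d(x,y)/r)^\gamma$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is immediate from (\ref{ultra}).

For (b), let $B'=B(x,D/2)$ and $v=P_{t/2}\nu_U$. By (\ref{tail}) and symmetry, $v\le CtD^{-\beta}r^{-\alpha}$ on $B'$ and $\int_{B'}vd\mu\le CtD^{-\beta}$. Apply (\ref{ultra}) to $P_{t/2}(v1_{B'})$, and (\ref{tail}) to $P_{t/2}(v1_{M\setminus B'})(x)$. This gives
$$P_t\nu_U(x)\le C(1\wedge tD^{-\beta})(t\vee r^\beta)^{-\alpha/\beta}.$$
Now integrate separately over $t\le s^\beta$ and $t>s^\beta$.

For (c), $(\mathrm{LLE})$ gives $P_t\nu_U\ge ct^{-\alpha/\beta}$ on $U$ for $t\ge C_1r^\beta$. In the integral defining $\rho_\sigma(r)$, the part over $(0,C_1r^\beta)$ is at most a constant times the part over $(C_1r^\beta,2C_1r^\beta)$.

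For (d), put $m=\av{b}{U}\le 1$. By (\ref{ultra}), $P_t[H](b\nu_U)\le C(r^{-\alpha}\wedge mt^{-\alpha/\beta})$. For $t\ge r^\beta$ use the second bound. For $t<r^\beta$ use the geometric mean $r^{-\alpha+\beta/2}m^{\beta/(2\alpha)}t^{-1/2}$ of the two, and then (\ref{rho}).

For (e), (\ref{hol}) and (\ref{ultra}) give $|P_tf(x)-P_tf(y)|\le C(d(x,y)t^{-1/\beta})^\gamma(t\vee r^\beta)^{-\alpha/\beta}$. Integrate, using $\gamma<\beta$ and (\ref{rho}).
\end{proof}

We now describe the basic object. Let $n$ be a large integer, and put
$$\varepsilon=n^{-3},\qquad K=n^{3n+1},\qquad\mbox{so that}\quad K\varepsilon^{n+1}=n^{-2}.$$
Let $N\ge n$ be a large number, to be chosen depending on $n$. Take a centre $o\in M$, a size $R>0$ and a parameter $\sigma$. Either $\sigma=R^{-\beta}$, or $\alpha>\beta$ and $\sigma=0$. Choose scales $s_1<\dots<s_{4K+3}=R$ with
\begin{equation}\label{lad}
s_{j+1}\ge Ns_j,\qquad\rho_\sigma(s_j)\ge N\rho_\sigma(s_{j+1}).
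\end{equation}
They can be chosen from the top down, since $\rho_\sigma(0+)=\infty$. By scaling, the ratios $s_j/R$ can be taken independent of $R$.

For $1\le k\le K$, \emph{stage $k$} is defined as follows. Put $r_k=s_{4k-3}$ and $\rho_k=\rho_\sigma(r_k)$. Pick points $z_{k,0}=o,z_{k,1},\dots,z_{k,n}$ in $B(o,\frac12s_{4k})$ at mutual distances at least $4s_{4k-1}$. By (\ref{V}) this is possible for large $N$. For $0\le i\le n$ set
$$U_{k,i}=B(z_{k,i},r_k),\qquad\nu_{k,i}=\nu_{U_{k,i}},\qquad a_{k,i}=(\nu_{k,i},G_\sigma\nu_{k,i}),\qquad g_{k,i}=\frac{\varepsilon}{a_{k,i}}.$$
By Lemma \ref{green}(a) and (c), $a_{k,i}\asymp\rho_k$. Define
$$I_k(x,y)=\sum_{i=0}^{n-1}g_{k,i}\big(\nu_{k,i}(x)\nu_{k,i+1}(y)+\nu_{k,i+1}(x)\nu_{k,i}(y)\big),\qquad\kappa_k=g_{k,n}\nu_{k,n}.$$
The pair $I=\sum_kI_k$, $\kappa=\sum_k\kappa_k$ is called a \emph{relay of order $n$}. The kernel $I$ links consecutive balls in each stage, and $\kappa$ will be the rate of escape from the last balls. The \emph{core} of the relay is $B(o,s_1)$, and its \emph{time} is $t_\ast=s_{4K+1}^\beta$. Let $Y$ be the process of $\E^0+\lambda\E^I$, and let $A_t=\lambda\int_0^t\kappa(Y_s)ds$.

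\begin{proposition}\label{relay}
There is $n_0$ with the following property. For each $n\ge n_0$ and all sufficiently large $N$, depending on $n$ but not on $o$ or $R$, every relay of order $n$ satisfies
\begin{equation}\label{mass}
\|\kappa\|_1\rho_\sigma(s_{4K+1})\le n^{-3},
\end{equation}
and moreover:
\begin{itemize}
\item[$(\mathrm{a})$] if $0<\lambda\le 1$, then $G_\sigma[I](\lambda\kappa)\le Cn^{-2}$ on $M$;
\item[$(\mathrm{b})$] if $1<\lambda\le n$, then $\mathbb{E}^x[e^{-A_{t_\ast}}]\le C(n^{-2}+n^2\lambda^{-n})$ for a.e.\ $x$ in the core.
\end{itemize}
\end{proposition}

\begin{proof}
Let $0<\lambda\le n$ and $\delta=\lambda\varepsilon\le n^{-2}$. We omit the index $\sigma$ of resolvents. The symbol $C_n$ denotes a constant that may depend on $n$ but not on $N$. The symbol $o(1)$ denotes a quantity bounded in absolute value by a function of $n$ and $N$ alone that tends to $0$ as $N\to\infty$ for fixed $n$.

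Since $\|\kappa\|_1\le C_n/\rho_K$, the left side of (\ref{mass}) is $o(1)$ by (\ref{lad}). By Lemma \ref{green}(b) with $s=s_{4k-2}$ and $D=s_{4k-1}$,
\begin{equation}\label{off}
G\nu_{k,i}=o(1)\rho_k\quad\mbox{outside}\quad B(z_{k,i},2s_{4k-1}).
\end{equation}
All these balls lie in $B(o,s_{4k})$. The sets $Z_k=\bigcup_{i=1}^nB(z_{k,i},2s_{4k-1})$ avoid $B(o,2s_{4k-1})$, so they are pairwise disjoint.

Step 1. \emph{A single stage.} We claim that $h=G[I_k](\lambda\kappa_k)$ satisfies
\begin{equation}\label{one}
h\le C\delta\ \mbox{ on }M,\qquad h\le C\delta^{n+1}+o(1)\ \mbox{ off }Z_k,\qquad h\ge c\delta^{n+1}-o(1)\ \mbox{ on }U_{k,0}.
\end{equation}
The first bound is Lemma \ref{green}(a). In particular $0\le h\le 1$ if $n_0$ is large.

Drop the index $k$ from $U_{k,i}$, $\nu_{k,i}$, $a_{k,i}$ and $g_{k,i}$. Put $m_i=\av{h}{U_i}$ and $M_i=\sup_{U_i}h$ for $0\le i\le n$, and set $m_{n+1}=1$, $M_{-1}=0$. By (\ref{rid}),
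$$h=\lambda G(\kappa_k+L_{I_k}h)=\lambda\sum_{i=0}^nG\big((g_im_{i+1}+b_i)\nu_i\big),$$
where $b_i=-g_ih1_{\{i<n\}}+g_{i-1}(m_{i-1}-h)1_{\{i>0\}}$. On $U_i$ we have $|b_i|\le C\varepsilon\rho_k^{-1}(M_i+M_{i-1})$. By (\ref{off}) and Lemma \ref{green}(a), there is a constant $C_1$ such that $G\nu_i\le C_1a_i$ and
\begin{equation}\label{rec}
\left|h-\delta m_{i+1}\frac{G\nu_i}{a_i}\right|\le C_1\delta(M_i+M_{i-1})+o(1)\quad\mbox{on}\quad U_i.
\end{equation}
For $i=0$ this holds on all of $M\setminus Z_k$.

We may assume $4C_1\delta\le 1$. We show by induction on $i$ that $M_i\le 2C_1\delta m_{i+1}+o(1)$. The inductive hypothesis gives $M_{i-1}\le M_i+o(1)$, which is also true for $i=0$. Then (\ref{rec}) gives $M_i\le C_1\delta(m_{i+1}+2M_i)+o(1)$, and the assertion follows.

Hence the right side of (\ref{rec}) is at most $C\delta^2m_{i+1}+o(1)$. By the definition of $a_i$, the average of $G\nu_i/a_i$ over $U_i$ is exactly $1$. Averaging (\ref{rec}) therefore gives
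$$|m_i-\delta m_{i+1}|\le C\delta^2m_{i+1}+o(1).$$
Since $n\delta\le n^{-1}$, iteration from $i=n$ down to $i=1$ yields $\frac12\delta^n-o(1)\le m_1\le 2\delta^n+o(1)$ for $n\ge n_0$. Now (\ref{one}) follows from (\ref{rec}) with $i=0$ and Lemma \ref{green}(c).

Step 2. \emph{Different stages do not interact.} Let $u$ be measurable with $0\le u\le 1$, and now let $h=G[I_k](\lambda\kappa_ku)$. Again $0\le h\le 1$. By (\ref{rid}), $h=Gf$ with $|f|\le C_n\rho_k^{-1}\sum_i\nu_{k,i}$. Lemma \ref{green}(e) and (\ref{off}) give
\begin{equation}\label{flat}
\osc_{B(o,s_{4l})}h=o(1)\ \mbox{ for }l<k,\qquad\sup_{U_{l,n}}h=o(1)\ \mbox{ for }l>k.
\end{equation}
For $l>k$ and all $i$, symmetry and (\ref{lad}) give
\begin{equation}\label{avg}
\av{h}{U_{l,i}}=(f,G\nu_{l,i})\le C_n\rho_l/\rho_k=o(1).
\end{equation}

By (\ref{rid}), $G[I](\lambda\kappa_ku)-h=\lambda\sum_{l\ne k}G[I]L_{I_l}h$. For $l<k$ we have $|L_{I_l}h|\le o(1)q_{I_l}$ by (\ref{flat}), and $G[I]q_{I_l}\le Cn\varepsilon$ by Lemma \ref{green}(a). For $l>k$, (\ref{avg}) gives
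$$|L_{I_l}h|\le C\rho_l^{-1}\sum_i(h+o(1))\nu_{l,i},$$
so $G[I]|L_{I_l}h|=o(1)$ by Lemma \ref{green}(a), (d) and (\ref{avg}). Thus, uniformly in $u$,
\begin{equation}\label{dec}
G[I](\lambda\kappa_ku)=G[I_k](\lambda\kappa_ku)+o(1)\quad\mbox{on}\quad M.
\end{equation}

Take $u=1$ and sum over $k$. The sets $Z_k$ are disjoint, the core lies in every $U_{k,0}$, and $K\delta^{n+1}=n^{-2}\lambda^{n+1}$. So (\ref{one}) yields
\begin{align}
G[I](\lambda\kappa)&\le C\delta+Cn^{-2}\lambda^{n+1}+o(1)\quad\mbox{on }M,\label{up}\\
G[I](\lambda\kappa)&\ge cn^{-2}\lambda^{n+1}-o(1)\quad\mbox{on the core}.\label{low}
\end{align}
Part (a) follows from (\ref{up}).

Step 3. \emph{Escape.} Let $\lambda>1$. Let $\zeta$ be an independent exponential time of rate $\sigma$, with $\zeta=\infty$ if $\sigma=0$, and let $u(x)=\mathbb{E}^x[e^{-A_\zeta}]$. From $1-e^{-A_\zeta}=\int_0^\zeta e^{-(A_\zeta-A_s)}dA_s$ and the Markov property we get
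$$1-u=\sum_{k=1}^Kw_k,\qquad w_k=G[I](\lambda\kappa_ku)\in[0,C\delta].$$
We use the continuous version of $u$ given by this formula. By (\ref{dec}), the estimates (\ref{flat}) hold for $w_k$.

Let $x$ be in the core and $y\in U_{k,n}$. Both points lie in $B(o,s_{4k})$. Hence $w_l(y)=w_l(x)+o(1)$ for $l>k$, while $w_l(y)=o(1)$ for $l<k$. It follows that
$$u(y)\ge 1-\sum_{l>k}w_l(x)-C\delta-o(1)\ge u(x)-C\delta-o(1).$$
This holds wherever $\kappa(y)>0$, so
$$1\ge G[I](\lambda\kappa u)(x)\ge\big(u(x)-C\delta-o(1)\big)_+\,G[I](\lambda\kappa)(x).$$
By (\ref{low}), $u(x)\le C(n^{-2}+n^2\lambda^{-n})$ for large $N$. Finally, $e^{-A_{t_\ast}}\le e^{-A_\zeta}+(A_\zeta-A_{t_\ast})_+$, and by (\ref{ultra}) and (\ref{mass}),
$$\mathbb{E}^x\big[(A_\zeta-A_{t_\ast})_+\big]=\lambda\int_{t_\ast}^\infty e^{-\sigma t}P_t[I]\kappa(x)dt\le C\lambda\|\kappa\|_1\rho_\sigma(s_{4K+1})\le Cn^{-2}.$$
This proves (b).
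\end{proof}

Next we turn $\kappa$ into a symmetric kernel. A \emph{target} of the relay is a ball $T$ whose radius satisfies $r_T\ge s_{4K+2}$ and $\sigma r_T^\beta\le 1$. The corresponding \emph{outlet} is
$$\Lambda(x,y)=\kappa(x)\nu_T(y)+\nu_T(x)\kappa(y).$$
Its rate is $q_\Lambda=\kappa+\kappa'$, where $\kappa'=\|\kappa\|_1\nu_T$. By Lemma \ref{green}(a), (\ref{mass}) and (\ref{rho}), for every admissible $H$,
\begin{equation}\label{back}
G_\sigma[H]\kappa'\le Cn^{-3},\qquad q_I+\kappa+\kappa'\le Cs_1^{-\beta}.
\end{equation}
Added jumps generated by the summand $\kappa(x)\nu_T(y)$ are called \emph{escapes}. An escape lands at a uniformly distributed point of $T$, independently of the past.

\begin{lemma}\label{esc}
Let $1<\lambda\le n$, and let $H\ge I+\Lambda$ be admissible. Suppose that $q'=q_H-q_I-\kappa$ satisfies $\lambda G_\sigma[I]q'\le b$ on the core, and put $b'=n^{-2}+n^2\lambda^{-n}+b$. For the process $X$ of $\E^0+\lambda\E^H$, let $\mathcal{A}$ be the event that the first added jump not generated by $I$ occurs before time $t_\ast$ and is an escape. Then, for a.e.\ $x$ in the core,
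$$\mathbb{P}^x[\mathcal{A}^c]\le Cb',\qquad\esup_{y\in M}p_{2t_\ast}[H](x,y)\le C(b'+n^{-\alpha})t_\ast^{-\alpha/\beta}.$$
\end{lemma}

\begin{proof}
Until that jump, $X$ coincides with $Y$. Given $Y$, the jump is the first ring of two independent clocks with intensities $\lambda\kappa(Y_s)$ and $\lambda q'(Y_s)$. It is an escape if the first clock rings first. Since $\sigma t_\ast\le 1$, Proposition \ref{relay}(b) gives
$$\mathbb{P}^x[\mathcal{A}^c]\le\mathbb{E}^x[e^{-A_{t_\ast}}]+\lambda\int_0^{t_\ast}P_s[I]q'(x)ds\le Cb'.$$
Let $f\ge 0$. On $\mathcal{A}$ use the Markov property at the escape, together with $\av{P_s[H]f}{T}\le\|f\|_1/\mu(T)$. On $\mathcal{A}^c$ use the Markov property at $t_\ast$ and (\ref{ultra}). This gives
$$P_{2t_\ast}[H]f(x)\le\left(\mu(T)^{-1}+Cb't_\ast^{-\alpha/\beta}\right)\|f\|_1.$$
It remains to note that $r_T\ge Nt_\ast^{1/\beta}\ge nt_\ast^{1/\beta}$.
\end{proof}

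The last two lemmas of this section will give the survival estimate for $\lambda\le 1$.

\begin{lemma}\label{cost}
Let $N$ be sufficiently large, depending on $n$. Let $\tau>0$, let $\psi=\tau G_\tau f$ with $0\le f\le 1$, and let $H$ be admissible.
\begin{itemize}
\item[$(\mathrm{a})$] If $\tau\ge\sigma$, then $G_\tau[H]|L_I\psi|\le Cn^{-2}$.
\item[$(\mathrm{b})$] If $\tau<\sigma=R^{-\beta}$ and $T=B(o,s_{4K+2})$, then $G_\tau[H]|L_{I+\Lambda}\psi|\le n^{-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $D=\tau^{-1/\beta}$. Integrating (\ref{hol}) gives $|\psi(x)-\psi(y)|\le 1\wedge C(d(x,y)/D)^\gamma$.

(a) Stage $k$ lies in $B(o,s_{4k})$. By Lemma \ref{green}(a) and (\ref{rho}),
$$G_\tau[H]|L_{I_k}\psi|\le Cn\varepsilon\big(1\wedge(D/r_k)^\beta\big)\big(1\wedge(s_{4k}/D)^\gamma\big).$$
The terms with $r_k>D$ are dominated by a geometric series, and so are those with $s_{4k}<D$. At most one term remains. Hence the sum over $k$ is at most $Cn\varepsilon=Cn^{-2}$.

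(b) Now $I+\Lambda$ vanishes outside $T\times T$, and $\osc_T\psi\le CN^{-\gamma}(\tau/\sigma)^{\gamma/\beta}$. By Lemma \ref{green}(a), (\ref{rho}) and (\ref{mass}), $G_\tau[H]q_{I+\Lambda}\le C_n(1+\log(\sigma/\tau))$. The product of these bounds is at most $C_nN^{-\gamma}$.
\end{proof}

For each $n\ge n_0$ we now fix $N$ so that Proposition \ref{relay} and Lemma \ref{cost} hold.

\begin{lemma}\label{crit}
There is a constant $A\ge 1$ with the following property. Let $B$ be a ball of radius $r$, and put $\tau=Ar^{-\beta}$ and $\psi=\tau G_\tau1_{\frac12B}$. Let $0<\lambda\le 1$, and let $H',H''$ be admissible kernels with
\begin{equation}\label{small}
G_\tau[H']\big(|L_{H'}\psi|+\lambda q_{H''}\big)\le\tfrac18\quad\mbox{on}\quad M.
\end{equation}
Then the form $\E^0+\lambda\E^{H'+H''}$ satisfies $P_t^B1_B\ge\frac14$ a.e.\ on $\frac14B$ for all $t\le r^\beta/(4A)$.
\end{lemma}

\begin{proof}
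By (\ref{tail}), we can fix $A$ so that $\psi\ge\frac78$ on $\frac14B$ and $\psi\le\frac18$ on $B^c$. Let $\psi'=\tau G_\tau[H']1_{\frac12B}$ and $\psi''=\tau G_\tau[H'+H'']1_{\frac12B}$. By (\ref{rid}),
$$\psi'-\psi=\lambda G_\tau[H']L_{H'}\psi,\qquad\psi''-\psi'=\lambda G_\tau[H']L_{H''}\psi''.$$
Since $0\le\psi''\le 1$, we have $|L_{H''}\psi''|\le q_{H''}$. Thus (\ref{small}) gives $\psi''\ge\frac34$ on $\frac14B$ and $\psi''\le\frac14$ on $B^c$. By the strong Markov property at the exit time from $B$, the perturbed form satisfies
$$\tau G_\tau^B1_B\ge\psi''-\sup_{B^c}\psi''\ge\tfrac12\quad\mbox{a.e.\ on}\quad\tfrac14B.$$
Now apply (\ref{res-S}).
\end{proof}

In the next two sections, a superscript $(n)$ marks the objects attached to the relay of order $n$. The constants $C$ do not depend on $n_0$. We may therefore enlarge $n_0$ so that each bound of the form $C\sum_{n\ge n_0}n^{-2}$ below is at most $\frac18$.

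\section{Proof of Theorem \ref{M2}}\label{PM2}

Let $x_\ast$ be the centre of $B_\ast$. By (\ref{V}) it is not isolated. Choose points $o_n$, $n\ge n_0$, whose distances $d_n=d(o_n,x_\ast)\in(0,1]$ satisfy $d_{n+1}\le d_n/10$ and $B(x_\ast,2d_{n_0})\subset B_\ast$. At $o_n$ place a relay of order $n$, with size $R_n\le d_n/(10A^{1/\beta})$, parameter $\sigma_n=R_n^{-\beta}$, and the concentric target of Lemma \ref{cost}(b). Put
$$B_n=B(o_n,R_n),\qquad H_n=I^{(n)}+\Lambda^{(n)},\qquad H=\sum_{n\ge n_0}H_n.$$
The kernel $H_n$ vanishes outside $B_n\times B_n$, and
\begin{equation}\label{sep}
d(B_m,B_n)\ge\tfrac12(d_m\vee d_n)\ge 5A^{1/\beta}(R_m\vee R_n)\quad\mbox{for}\quad m\ne n.
\end{equation}

The ratio $R_n/s_1^{(n)}$ does not depend on $R_n$, so (\ref{back}) gives $q_{H_n}\le C_nR_n^{-\beta}$. For $x\in B_n$, the left side of (\ref{ell}) is therefore at most $2^\beta C_nr^{-\beta}1_{\{r\le 2R_n\}}$. We take $R_n$ so small that $\ell\ge 2^\beta C_n$ on $(0,2R_n]$. Then (\ref{ell}) holds.

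\begin{lemma}\label{reg}
$(\E_\lambda,\F_H)$ is a regular Dirichlet form, and $\F_H(\Omega)=\F(\Omega)\cap\F_H$ for every open set $\Omega$.
\end{lemma}

\begin{proof}
The form is Markovian, and it is closed by Fatou's lemma. By $(\mathrm{cap}_\le)$ for $\E^0$, there are $\chi_m\in\mathrm{cutoff}(B(x_\ast,2d_m),B(x_\ast,4d_m))$ with $\E^0(\chi_m)\le Cd_m^{\alpha-\beta}\le C$. The function $\chi_m$ equals $1$ on $B_n$ for $n\ge m$, and $0$ on $B_n$ for $n<m$. For $f\in\F\cap C_0(M)$, the functions $(1-\chi_m)f+f(x_\ast)\chi_m$ belong to $\F_H$ and converge uniformly to $f$. So $\F_H\cap C_0(M)$ is uniformly dense in $C_0(M)$.

For bounded $f\in\F$ we have
\begin{equation}\label{cut}
\E^0((1-\chi_m)f)\le C\E^0(f)+C\|f\|_\infty^2,\qquad\E^H((1-\chi_m)f)=\sum_{n<m}\E^{H_n}(f).
\end{equation}
Let $f\in\F(\Omega)\cap\F_H$ be bounded. Take uniformly bounded $f_j\in\F\cap C_0(\Omega)$ converging to $f$ in $\F$. For fixed $m$, the functions $(1-\chi_m)f_j\in C_0(\Omega)$ are bounded in $\F_H$ by (\ref{cut}). They converge to $(1-\chi_m)f$ in $L^2$, hence weakly in $\F_H$. In the same way, $(1-\chi_m)f\to f$ weakly in $\F_H$ as $m\to\infty$. Closed subspaces are weakly closed, so $f\in\F_H(\Omega)$. Truncation removes the assumption that $f$ is bounded. The reverse inclusion is trivial, and the case $\Omega=M$ completes the proof of regularity.
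\end{proof}

\begin{proposition}\label{loc-S}
If $0<\lambda\le 1$, then $\E_\lambda$ satisfies $(\mathrm{S})$.
\end{proposition}

\begin{proof}
Let $B$, $r$, $\tau$ and $\psi$ be as in Lemma \ref{crit}. First replace $H$ by a finite partial sum. The kernels $H_n$ with $B_n\cap B=\emptyset$ do not affect the form on $\F(B)$, so we discard them. There are two cases.

If $\sigma_n>\tau$ for all remaining $n$, let $H'$ be the sum of the remaining kernels and $H''=0$. Then (\ref{small}) holds by Lemma \ref{cost}(b).

Otherwise $r\le A^{1/\beta}R_n$ for some remaining $n$. By (\ref{sep}) it is the only one. Let $H'=I^{(n)}$ and $H''=\Lambda^{(n)}$. Since $\tau\ge\sigma_n$, Lemma \ref{cost}(a), Proposition \ref{relay}(a) and (\ref{back}) bound the left side of (\ref{small}) by $Cn^{-2}$.

So for every partial sum, $P_t^B1_B\ge\frac14$ on $\frac14B$ when $t\le r^\beta/(4A)$. By Lemma \ref{reg}, the corresponding forms on $\F(B)$ increase to $(\E_\lambda,\F_H(B))$. Their semigroups converge strongly by the monotone convergence theorem for closed forms \cite{sim}, and the estimate passes to the limit.
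\end{proof}

\begin{proposition}\label{loc-F}
If $\lambda>1$, then $(\mathrm{LLE})$ fails for $\E_\lambda$ along the balls $B_n$.
\end{proposition}

\begin{proof}
On $\F(B_n)$, the form $\E_\lambda$ coincides with $\E^0+\lambda\E^{H_n}$. Hence $p_t^{B_n}\le p_t[H_n]$. For $n\ge\lambda$, apply Lemma \ref{esc} to $H_n$. Here $q'=\kappa'$, so we can take $b=Cn^{-2}$ by (\ref{back}). With $t_n=t_\ast^{(n)}$, we obtain for a.e.\ $x$ in the core and a.e.\ $y$ that
$$t_n^{\alpha/\beta}p_{2t_n}^{B_n}(x,y)\le C(n^{-2}+n^2\lambda^{-n}+n^{-\alpha}).$$
The right side tends to $0$. Since $t_n/R_n^\beta\to 0$ and the core is a ball centred at $o_n$, this contradicts $(\mathrm{LLE})$.
\end{proof}

\section{Proof of Theorem \ref{M3}}\label{PM3}

Now $\alpha>\beta$, and we use relays with $\sigma=0$. Each relay will deliver the particle to the core of the next one.

First choose the sizes $R_n$, $n\ge n_0$, so that $s_1^{(n_0)}\ge 1$ and $s_1^{(n+1)}\ge R_n$. By Lemma \ref{green}(b), $G_01_{B(o,R_n)}(x)\to 0$ as $d(x,o)\to\infty$, uniformly in $o$. Since $M$ is unbounded, we can then choose the centres $o_n$ successively so that the balls $B_n=B(o_n,R_n)$ are disjoint and
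\begin{equation}\label{far}
\sup_{B_m}G_01_{B_n}\le 2^{-m-n}R_m^{-\beta}\quad\mbox{for all}\quad m\ne n.
\end{equation}
At $o_n$ place a relay of order $n$ and size $R_n$. Let its target be the core of the relay of order $n+1$. Put
$$H'=\sum_{n\ge n_0}I^{(n)},\qquad H''=\sum_{n\ge n_0}\Lambda^{(n)},\qquad H=H'+H''.$$
All radii are at least $1$, so $H$ is bounded. By (\ref{back}), $q_H\le C$, and $q_H$ vanishes outside $\bigcup_nB_n$. In particular $H$ is admissible. Lemma \ref{green}(a) gives, for every admissible $\tilde H$,
\begin{equation}\label{occ}
G_0[\tilde H]1_{B_m}\le CR_m^\beta.
\end{equation}

\begin{proposition}\label{glob-S}
If $0<\lambda\le 1$, then $\E_\lambda$ satisfies $(\mathrm{S})$.
\end{proposition}

\begin{proof}
We verify (\ref{small}) for every $\tau>0$. By Lemma \ref{cost}(a) and (\ref{back}), the contributions of $|L_{H'}\psi|$ and of all the rates $\kappa'^{(n)}$ add up to at most $C\sum n^{-2}$.

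It remains to estimate $G_\tau[H'](\lambda\kappa^{(n)})$. Let $h=G_\tau[I^{(n)}](\lambda\kappa^{(n)})$. By Proposition \ref{relay}(a), $h\le Cn^{-2}\le 1$. By (\ref{rid}),
$$h=\lambda G_\tau\big(\kappa^{(n)}+L_{I^{(n)}}h\big)\le CG_01_{B_n}.$$
For $m\ne n$, (\ref{far}) now gives $|L_{I^{(m)}}h|\le C2^{-m-n}R_m^{-\beta}1_{B_m}$. By (\ref{rid}) and (\ref{occ}),
$$G_\tau[H'](\lambda\kappa^{(n)})=h+\lambda\sum_{m\ne n}G_\tau[H']L_{I^{(m)}}h\le Cn^{-2}+C2^{-n}\le Cn^{-2}.$$
Summing over $n$ gives (\ref{small}), and Lemma \ref{crit} gives $(\mathrm{S})$.
\end{proof}

\begin{proposition}\label{glob-F}
If $\lambda>1$, then $\E_\lambda$ satisfies neither $(\mathrm{DE})$ nor $(\mathrm{L})$.
\end{proposition}

\begin{proof}
Let $n>n_0\vee\lambda$. We apply Lemma \ref{esc} to the relay of order $n$ and the full kernel $H$. Here
$$q'\le\kappa'^{(n-1)}+C\sum_{m\ne n}1_{B_m}.$$
For $m\ne n$, put $v=G_01_{B_m}$. By (\ref{rid}), (\ref{far}) and (\ref{occ}), on $B_n$ we have
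$$G_0[I^{(n)}]1_{B_m}=v+\lambda G_0[I^{(n)}]L_{I^{(n)}}v\le(1+C\lambda R_n^\beta)\sup_{B_n}v\le C\lambda2^{-m-n}.$$
Together with (\ref{back}), this shows that we can take $b=C\lambda^2n^{-3}$ in Lemma \ref{esc}. The resulting numbers $b_n'=n^{-2}+n^2\lambda^{-n}+C\lambda^2n^{-3}$ are summable.

With $t_n=t_\ast^{(n)}$, Lemma \ref{esc} gives for a.e.\ $x$ in the $n$-th core
$$p_{4t_n}[H](x,x)\le\esup_{y\in M}p_{2t_n}[H](x,y)\le C(b_n'+n^{-\alpha})t_n^{-\alpha/\beta}.$$
Thus $(\mathrm{DE})$ fails.

Let $h(x)$ be the probability that the process started at $x$ makes infinitely many added jumps. Since $q_H$ is bounded, only finitely many occur in finite time. The Markov property then gives $P_t[H]h=h$ for all $t>0$.

Start the process from the uniform distribution on the $n$-th core. By Lemma \ref{esc}, with probability at least $1-Cb_n'$ it escapes to the next core, where it is again uniformly distributed. By the strong Markov property, the average of $h$ over the $n$-th core is at least $1-C\sum_{m\ge n}b_m'$. Hence $\esup h=1$.

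On the other hand, let $X^0$ be the process of $\E^0$. By Jensen's inequality, the probability that no added jump ever occurs is
$$\mathbb{E}^x\left[\exp\left(-\lambda\int_0^\infty q_H(X_s^0)ds\right)\right]\ge\exp\big(-\lambda G_0q_H(x)\big).$$
By (\ref{far}) and (\ref{occ}), $G_0q_H$ is bounded on $B_{n_0}$. So $h<1$ a.e.\ on $B_{n_0}$, and $h$ is not constant.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bbck} M. T. Barlow, R. F. Bass, Z.-Q. Chen and M. Kassmann, Non-local Dirichlet forms and symmetric jump processes, \emph{Trans. Amer. Math. Soc.} 361 (2009).
\bibitem{bbk} M. T. Barlow, R. F. Bass and T. Kumagai, Stability of parabolic Harnack inequalities on metric measure spaces, \emph{J. Math. Soc. Japan} 58 (2006).
\bibitem{bck} M. T. Barlow, T. Coulhon and T. Kumagai, Characterization of sub-Gaussian heat kernel estimates on strongly recurrent graphs, \emph{Comm. Pure Appl. Math.} 58 (2005).
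\bibitem{bm} M. T. Barlow and M. Murugan, Stability of the elliptic Harnack inequality, \emph{Ann. of Math.} 187 (2018).
\bibitem{bc} R. F. Bass and Z.-Q. Chen, Regularity of harmonic functions for a class of singular stable-like processes, \emph{Math. Z.} 266 (2010).
\bibitem{cks} E. A. Carlen, S. Kusuoka and D. W. Stroock, Upper bounds for symmetric Markov transition functions, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23 (1987).
\bibitem{ckw-e} Z.-Q. Chen, T. Kumagai and J. Wang, Elliptic Harnack inequalities for symmetric non-local Dirichlet forms, \emph{J. Math. Pures Appl.} 125 (2019).
\bibitem{ckw-p} Z.-Q. Chen, T. Kumagai and J. Wang, Stability of parabolic Harnack inequalities for symmetric non-local Dirichlet forms, \emph{J. Eur. Math. Soc.} 22 (2020).
\bibitem{cksv} S. Cho, P. Kim, R. Song and Z. Vondra\v{c}ek, Dirichlet heat kernel estimates for Markov processes with jump kernels blowing up at the boundary, arXiv:2611.30172.
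\bibitem{dk} B. Dyda and M. Kassmann, Regularity estimates for elliptic nonlocal operators, \emph{Anal. PDE} 13 (2020).
\bibitem{eb} S. Eriksson-Bique, On the resistance conjecture, arXiv:2602.05477.
\bibitem{fk} M. Felsinger and M. Kassmann, Local regularity for parabolic nonlocal operators, \emph{Comm. Partial Differential Equations} 38 (2013).
\bibitem{fot} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{gri} A. Grigor'yan, The heat equation on noncompact Riemannian manifolds, \emph{Mat. Sb.} 182 (1991).
\bibitem{ghh} A. Grigor'yan, E. Hu and J. Hu, Off-diagonal lower estimates and H\"older regularity of the heat kernel, \emph{Asian J. Math.} 27 (2023).
\bibitem{ghl} A. Grigor'yan, J. Hu and K.-S. Lau, Estimates of heat kernels for non-local regular Dirichlet forms, \emph{Trans. Amer. Math. Soc.} 366 (2014).
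\bibitem{kw} M. Kassmann and M. Weidner, Nonlocal operators related to nonsymmetric forms II: Harnack inequalities, arXiv:2205.05531.
\bibitem{liu} G. Liu, Weak parabolic Harnack inequality and H\"older regularity for non-local Dirichlet forms, arXiv:2410.23732 (version of February 2025).
\bibitem{ly} T. Lyons, Instability of the Liouville property for quasi-isometric Riemannian manifolds and reversible Markov chains, \emph{J. Differential Geom.} 26 (1987).
\bibitem{mey} P.-A. Meyer, Renaissance, recollements, m\'elanges, ralentissement de processus de Markov, \emph{Ann. Inst. Fourier} 25 (1975).
\bibitem{mos} J. Moser, A Harnack inequality for parabolic differential equations, \emph{Comm. Pure Appl. Math.} 17 (1964).
\bibitem{mur} M. Murugan, A simplified characterization of stable-like heat kernel estimates, arXiv:2602.06388.
\bibitem{nas} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958).
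\bibitem{sc} L. Saloff-Coste, A note on Poincar\'e, Sobolev, and Harnack inequalities, \emph{Internat. Math. Res. Notices} (1992).
\bibitem{sim} B. Simon, A canonical decomposition for quadratic forms with applications to monotone convergence theorems, \emph{J. Funct. Anal.} 28 (1978).
\end{thebibliography}

\end{document}
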